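\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lpt}{lpt}
\DeclareMathOperator{\lct}{lct}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\def\dd{\hbox{-}}

\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) \emph{#1}\par\medskip}

\title[Hitting longest paths and cycles]{Hitting longest paths and cycles\\ in graphs with no long induced path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{longest path transversal} of a graph is a set of vertices that meets every longest path. A graph is \emph{$P_t$-free} if it has no induced path on $t$ vertices. We prove that for every $t$ there is a constant $c(t)$ such that every connected $P_t$-free graph has a longest path transversal of size at most $c(t)$. This was previously known for $t\leq 6$. It follows that excluding any linear forest as an induced subgraph gives transversals of bounded size. We also prove the bound $O(t^3\log n)$ for $n$-vertex graphs. Both results hold for longest cycles in $2$-connected graphs, and with arbitrary positive vertex weights.
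\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and logarithms have base $2$. Paths and cycles are subgraphs, and are not assumed to be induced. Where it causes no confusion, we identify a subgraph with its vertex set. Let $G$ be a graph and let $X\subseteq V(G)$. We write $G[X]$ for the subgraph induced on $X$, and $G\setminus X$ for the graph obtained by deleting $X$. The set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are \emph{anticomplete} if no edge joins them. A $2$-connected graph has at least three vertices. We call $G$ \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and we denote the $t$-vertex path by $P_t$.

A \emph{transversal} of a family of subgraphs is a set of vertices that meets each of them. Let $\lpt(G)$ be the least size of a transversal of the longest paths of $G$, and define $\lct(G)$ in the same way for longest cycles. In a connected graph every two longest paths meet, and in 1966 Gallai \cite{gallai} asked whether $\lpt(G)=1$ for all connected graphs. Walther \cite{walther} showed that the answer is no, and Gr\"unbaum \cite{grunbaum} found a connected graph with $\lpt(G)=3$. Walther and Zamfirescu \cite{zamfirescu} asked whether $\lpt$ is at least bounded by a constant. For connected $n$-vertex graphs, the first sublinear bound is due to Long, Milans and Munaro \cite{lmm1}, and the best bound known to us is $O(\sqrt n)$, due to Norin, Steiner, Thomass\'e and Wollan \cite{nstw}.

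Much of the work on this problem concerns restricted classes. Rautenbach and Sereni \cite{rs} bounded $\lpt$ in terms of treewidth, which settles the question for a large range of sparse graphs. Dense classes have required separate arguments. Gallai's question has a positive answer for split graphs \cite{kp}, interval graphs \cite{bgls} and $2P_2$-free graphs \cite{gs}, and Long, Milans and Wigal \cite{lmw} proved the bound $O((\log n)^2)$ for chordal graphs.

A \emph{linear forest} is a disjoint union of paths. Long, Milans and Munaro \cite{lmm2} showed that if $\lpt(G)=1$ for all connected $H$-free graphs $G$, then $H$ is a linear forest, and that the converse holds when $H$ has at most four vertices. Every linear forest is an induced subgraph of a path, and so $P_t$-free graphs are the central case. The result closest to ours is the following.

\begin{theorem}[de Lima, Nikabadi, Rz\k{a}\.zewski \cite{lnr}]\label{known}
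For $t\in\{5,6\}$, every connected $P_t$-free graph $G$ satisfies $\lpt(G)\leq t-2$.
\end{theorem}

This leaves open whether $\lpt$ is bounded on connected $P_t$-free graphs for every $t$. To our knowledge, no bound was known for $t=7$. Our main result answers this question, together with its analogue for cycles.

\begin{theorem}\label{main}
Let $t\geq 3$ be an integer and let $G$ be a $P_t$-free graph. If $G$ is connected, then $\lpt(G)\leq t^{3t^3}$. If $G$ is $2$-connected, then $\lct(G)\leq t^{3t^3}$.
\end{theorem}

We have not tried to optimize this bound. The same method gives a polynomial dependence on $t$, at the cost of a logarithmic factor.

\begin{theorem}\label{logbound}
Let $t\geq 3$ be an integer and let $G$ be a $P_t$-free graph with $n\geq 2$ vertices. If $G$ is connected, then $\lpt(G)\leq 25t^3\log n$. If $G$ is $2$-connected, then $\lct(G)\leq 25t^3\log n$.
\end{theorem}

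We prove both theorems for paths and cycles of maximum weight, where the vertices have arbitrary positive weights.

\subsection{Proof outline and organization}

A familiar observation, which also underlies \cite{lnr}, is that a longest path avoiding a connected set $X$ cannot have two consecutive vertices in $N(X)$. Separators dominated by a small set $X$ are easy to find in $P_t$-free graphs. However, a longest path may cross such a separator many times without having two consecutive vertices in it.

We therefore work with a $2$-connected set $X$, and with the set $Z(X)$ of vertices that have at least two neighbors in $X$. Section~\ref{sec:prelim} collects the basic properties of these sets. A path that avoids $X$ is cut by $Z(X)$ into pieces, and pieces of different paths can be exchanged by routing through $X$. In Section~\ref{sec:confine} we deduce the following. Suppose that the longest paths avoiding $X$ all meet a set $C$ with $N(C)\subseteq X\cup Z(X)$. Then, apart from those hit by five further vertices, they all meet a single component of $G\setminus (X\cup Z(X))$ inside $C$. This holds in every graph. The plan of spending a few vertices to confine the remaining paths to a smaller region is also used in \cite{lmw}, where the routing takes place in the cliques of a chordal graph.

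In Section~\ref{sec:targets} we iterate this step. If there is no small transversal, then we may enlarge $X$ many times, in any way we like, and obtain a decreasing sequence of components. Every vertex of the current component has at most one neighbor in the current set $X$. So the vertices that we select along the way induce a sparse graph, however dense $G$ may be. In Section~\ref{sec:isolate} we exploit this sparsity, using nested applications of the path argument of Gy\'arf\'as \cite{gyarfas}. Theorem~\ref{main} follows in Section~\ref{sec:proof}.

In Section~\ref{sec:log} we enlarge $X$ by balanced separators instead, and prove Theorem~\ref{logbound}. Section~\ref{sec:conseq} contains a consequence and a question.

\section{Preliminary results}\label{sec:prelim}

Let $G$ be a graph and let $w:V(G)\to(0,\infty)$. The \emph{weight} $w(P)$ of a subgraph $P$ is the sum of the weights of its vertices. We call $\F$ a \emph{heaviest family} of $(G,w)$ if either
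\begin{itemize}
\item $G$ is connected and $\F$ is the set of all paths of maximum weight, or
\item $G$ is $2$-connected and $\F$ is the set of all cycles of maximum weight.
\end{itemize}
We write $\tau(\F)$ for the least size of a transversal of $\F$. The first lemma is standard.

\begin{lemma}\label{meet}
Let $\F$ be a heaviest family of $(G,w)$. Then every two members of $\F$ meet, and some block of $G$ meets every member of $\F$.
\end{lemma}

\begin{proof}
Let $W$ be the weight of the members of $\F$, and suppose that $P,P'\in\F$ are disjoint. If they are paths, join them by a shortest path $R$. Each of $P,P'$ has a subpath of weight more than $W/2$ that ends at its vertex in $R$. Together with $R$, these subpaths form a path of weight more than $W$. If $P,P'$ are cycles, join them by two disjoint paths that have no internal vertex in $P\cup P'$. Each of $P,P'$ contains a path of weight more than $W/2$ between the ends of these two paths, and we obtain a cycle of weight more than $W$. Both cases are impossible.

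For cycles, the second assertion holds because $G$ is a block. For a path $P$, the blocks that meet $P$ and the cut vertices in $P$ form a subtree of the block-cut tree of $G$. For $P\in\F$ these subtrees pairwise intersect, and so they have a common node. This node is either a block as required, or a cut vertex, in which case any block containing it will do.
\end{proof}

Recall that if $B$ is a block of a connected graph $G$, then each component of $G\setminus B$ has exactly one neighbor in $B$. Consequently, every path with both ends in $B$ is contained in $B$.

For $X\subseteq V(G)$, define
$$Z_G(X)=\{v\in V(G)\setminus X: v\text{ has at least two neighbors in }X\}.$$
We usually drop the subscript. If $X\subseteq X'$, then $X\cup Z(X)\subseteq X'\cup Z(X')$.

\begin{lemma}\label{link}
Let $G$ be a graph and let $X\subseteq V(G)$ be such that $G[X]$ is $2$-connected.
\begin{enumerate}[(i)]
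\item For distinct $a,x\in Z(X)$, there is a path from $a$ to $x$ whose interior is a non-empty subset of $X$.
\item For distinct $a,b,x,y\in Z(X)$, there are two disjoint paths from $\{a,b\}$ to $\{x,y\}$ whose interiors are contained in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $G[X]$ is connected. For the second, choose distinct $a',b'\in X$ adjacent to $a,b$ respectively, and distinct $x',y'\in X$ adjacent to $x,y$ respectively. By Menger's theorem, $G[X]$ has two disjoint paths from $\{a',b'\}$ to $\{x',y'\}$, possibly of length zero. These extend to the required paths.
\end{proof}

\begin{lemma}\label{fan}
Let $B$ be a $2$-connected $P_t$-free graph, and let $X,A\subseteq V(B)$ be such that $B[X]$ is $2$-connected. Then there is a set $X'$ with $X\cup A\subseteq X'\subseteq V(B)$ such that $B[X']$ is $2$-connected and $|X'\setminus X|\leq 2t|A|$.
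\end{lemma}

\begin{proof}
By induction, we may assume that $A=\{v\}$ and $v\notin X$. By Menger's theorem, there are two paths from $v$ to $X$ that have only $v$ in common, and each of which meets $X$ only in its last vertex. Choose them with as few vertices as possible. Then each is an induced path, and so has fewer than $t$ vertices. Let $X'$ be the union of $X$ and these two paths.
\end{proof}

\section{Confining the heaviest paths and cycles}\label{sec:confine}

The next theorem contains all the exchange arguments of the paper. It makes no assumption about induced paths.

\begin{theorem}\label{confine}
Let $\F$ be a heaviest family of $(G,w)$. Let $X,C\subseteq V(G)$ be such that $G[X]$ is $2$-connected and $N(C)\subseteq X\cup Z(X)$. Let $\G$ be the set of members of $\F$ that meet $C$ and are disjoint from $X$. Then there are sets $Y,C'\subseteq V(G)$ such that
\begin{itemize}
\item $|Y|\leq 5$,
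\item $C'\subseteq C$, and $C'$ is either empty or a component of $G\setminus(X\cup Z(X))$, and
\item every member of $\G$ meets $Y\cup C'$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $Z=Z(X)$, and let $W$ be the weight of the members of $\F$. Since $N(C)\subseteq X\cup Z$, every component of $G\setminus(X\cup Z)$ is either contained in $C$ or disjoint from $C$. A \emph{piece} of $P\in\G$ is a component of the graph $P\setminus Z$. Each piece lies in a component of $G\setminus (X\cup Z)$, and so it too is contained in $C$ or disjoint from $C$.

\sta{\label{st:piece} Let $P\in\G$. No end of $P$ is in $Z$, no edge of $P$ has both ends in $Z$, and some piece of $P$ is contained in $C$.}

An end of $P$ in $Z$ would allow us to extend $P$ into $X$. An edge of $P$ with both ends in $Z$ could be replaced by the path from Lemma~\ref{link}(i). Both operations increase the weight, so the first two assertions hold. Now let $v\in P\cap C$. If $v\notin Z$, then the piece containing $v$ is contained in $C$. If $v\in Z$, then $v$ has a neighbor $u$ along $P$, and $u\notin X\cup Z$. Hence $u\notin N(C)$, and so $u\in C$. The piece containing $u$ is then contained in $C$. This proves \eqref{st:piece}.

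\sta{\label{st:few} We may assume that every $P\in\G$ meets $Z$, and that if $|P\cap Z|=1$, then some piece of $P$ is disjoint from $C$.}

Suppose first that some $P^*\in\G$ is disjoint from $Z$. By \eqref{st:piece}, $P^*$ lies in a component $C'\subseteq C$ of $G\setminus(X\cup Z)$. By Lemma~\ref{meet}, the theorem holds with $Y=\emptyset$. So we may assume that every member of $\G$ meets $Z$.

Suppose next that some $P^*\in\G$ has $P^*\cap Z=\{x\}$, and that all of its pieces are contained in $C$. Let $S$ be a piece of $P^*$ of maximum weight. We claim that every $P\in\G$ meets $S\cup\{x\}$. If $P^*$ is a cycle, then $S\cup\{x\}$ is its whole vertex set, and the claim follows from Lemma~\ref{meet}. So let $P^*$ be a path. Then $S\cup\{x\}$ is a subpath of $P^*$ with end $x$ and weight more than $W/2$. Suppose that $P\in\G$ is disjoint from it, and let $a\in P\cap Z$. Then $P$ has a subpath with end $a$ and weight more than $W/2$. Joining $a$ to $x$ by Lemma~\ref{link}(i), we obtain a path of weight more than $W$, a contradiction. So the claim holds, and we may take $Y=\{x\}$ and let $C'$ be the component of $G\setminus (X\cup Z)$ containing $S$. This proves \eqref{st:few}.

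\medskip

The \emph{attachments} of a piece $S$ of $P$ are the vertices of $Z$ that are joined to $S$ by an edge of $P$. We call $S$ \emph{terminal} if it contains an end of $P$, and \emph{inner} otherwise. By \eqref{st:few}, a terminal piece has exactly one attachment. By \eqref{st:piece} and \eqref{st:few}, a cycle in $\G$ has at least two vertices in $Z$. It follows that every inner piece, of a path or of a cycle, has two distinct attachments.

Let $\G_0$ be the set of members of $\G$ that have an inner piece contained in $C$. For $j\in\{1,2\}$, let $\G_j$ be the set of members of $\G\setminus\G_0$ that have exactly $j$ pieces contained in $C$. These pieces are terminal, and so \eqref{st:piece} implies that $\G=\G_0\cup\G_1\cup\G_2$. If $P\in\G_2$, then the attachments of its two terminal pieces are distinct, by \eqref{st:few}.

\sta{\label{st:terminal} For $j\in\{1,2\}$, the family $\G_j$ has a transversal $Y_j$ with $|Y_j|\leq j$.}

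We may assume that $\G_j\neq\emptyset$. Choose $P^*\in\G_j$ so that the total weight of its pieces in $C$ is maximum, and let $Y_j$ be the set of the $j$ attachments of these pieces. Suppose that $P\in\G_j$ is disjoint from $Y_j$. Delete from $P$ its $j$ pieces in $C$, and call the remaining path $P^-$. The $j$ attachments of the deleted pieces are ends of $P^-$. Moreover, $P^-$ is disjoint from $X$, from $Y_j$, and from $C\setminus Z$. In particular, it is disjoint from the pieces of $P^*$ in $C$.

By Lemma~\ref{link}, we can join these $j$ ends of $P^-$ to $Y_j$ by $j$ disjoint paths with interiors in $X$. We then append the pieces of $P^*$ in $C$, each at its attachment. The result is a path of weight at least $w(P)+w(Y_j)>W$, a contradiction. This proves \eqref{st:terminal}.

\medskip

If $\G_0=\emptyset$, then the theorem holds with $Y=Y_1\cup Y_2$ and $C'=\emptyset$. So we assume that $\G_0\neq\emptyset$. For $P\in\G_0$, let $S(P)$ be a piece of minimum weight among the inner pieces of $P$ that are contained in $C$. Choose $P^*\in\G_0$ with $w(S(P^*))$ maximum. Let $S=S(P^*)$, and let $x,y$ be the attachments of $S$.

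\sta{\label{st:inner} Every member of $\G_0$ meets $S\cup\{x,y\}$.}

Suppose that $P\in\G_0$ does not, and let $a,b$ be the attachments of $S(P)$. Then $a,b,x,y$ are distinct vertices of $Z$. The two paths from Lemma~\ref{link}(ii), together with $x\dd S\dd y$, form a path $R$ from $a$ to $b$ whose interior is disjoint from $P$. Replace the subpath $a\dd S(P)\dd b$ of $P$ by $R$. Since $w(S)\geq w(S(P))$, the weight increases by at least $w(x)+w(y)$, a contradiction. This proves \eqref{st:inner}.

\medskip

Now let $Y=Y_1\cup Y_2\cup\{x,y\}$, and let $C'$ be the component of $G\setminus(X\cup Z)$ containing $S$. The theorem follows from \eqref{st:terminal} and \eqref{st:inner}.
\end{proof}

\section{Targets}\label{sec:targets}

From here to the end of Section~\ref{sec:log}, we fix an integer $t\geq3$, a $P_t$-free graph $G$, positive weights $w$, and a heaviest family $\F$ of $(G,w)$. Write $\tau=\tau(\F)$. Let $B$ be a block of $G$ that meets every member of $\F$, as in Lemma~\ref{meet}. If $|B|\leq2$, then $\tau\leq2$ and all our bounds hold. We therefore assume that $B$ is $2$-connected.

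For an integer $m$, an \emph{$m$-target} is a pair $(X,C)$ such that
\begin{itemize}
\item $X\subseteq B$, and $G[X]$ is $2$-connected,
\item $C$ is a component of $G\setminus(X\cup Z(X))$, and $C\cap B\neq\emptyset$, and
\item there is a set $T\supseteq X$ with $|T|\leq m$ such that every member of $\F$ meets $T\cup C$.
\end{itemize}
An $m$-target is also an $m'$-target for every $m'\geq m$. We call $C\cap B$ the \emph{base} of the target. Since $B$ is a block, the base is connected. It is disjoint from $X$, and each of its vertices has at most one neighbor in $X$. A target $(X',C')$ \emph{refines} $(X,C)$ if $X\subseteq X'$ and $C'\subseteq C$. This relation is reflexive and transitive.

\begin{lemma}\label{refine}
The following hold.
\begin{enumerate}[(i)]
\item If $\tau>t+6$, then there is a $(t+5)$-target.
\item Let $(X,C)$ be an $m$-target, let $A\subseteq B$, and let $m'\geq m+2t|A|+5$. If $\tau>m'+1$, then there is an $m'$-target $(X',C')$ that refines $(X,C)$ and has $A\subseteq X'$.
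\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $m'=t+5$, $C=V(G)$ and $T=\emptyset$, and let $X'$ be a shortest cycle of $B$. This cycle is induced, and so $|X'|\leq t$. For (ii), let $T$ be as in the definition of a target, and let $X'$ be given by Lemma~\ref{fan}. In both cases $G[X']$ is $2$-connected, $N(C)\subseteq X'\cup Z(X')$, and $|T\cup X'|\leq m'-5$. In both cases every member of $\F$ meets $T\cup C$.

Apply Theorem~\ref{confine} to $X'$ and $C$ to obtain $Y$ and $C'$, and let $T'=T\cup X'\cup Y$. Then $|T'|\leq m'$, and every member of $\F$ meets $T'\cup C'$. Since $\tau>m'$, the set $C'$ is not empty. So it is a component of $G\setminus (X'\cup Z(X'))$ contained in $C$.

Suppose that $C'\cap B=\emptyset$. Then $C'$ lies in a component of $G\setminus B$, and this component has a unique neighbor $b$ in $B$. Every member of $\F$ meets $B$, and so every member that meets $C'$ contains $b$. But then $T'\cup\{b\}$ is a transversal of $\F$, contrary to $\tau>m'+1$. Hence $(X',C')$ is an $m'$-target, as required.
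\end{proof}

\section{Separating a vertex from the base}\label{sec:isolate}

In this section we show that, given a suitable set of vertices of $X$, a bounded number of refinements leaves one of them with no neighbor in the base. We begin with the configuration that produces a long induced path.

\begin{lemma}\label{connectors}
Let $r=t^3$, let $H$ be a graph, and let $S=\{q_1,\dots,q_r\}$ be a stable set of size $r$ in $H$. Let the $2$-element subsets of $\{1,\dots,r\}$ be linearly ordered. For each such subset $e=\{i,j\}$, let $R_e$ be the interior of an induced path from $q_i$ to $q_j$. Assume that
\begin{itemize}
\item the sets $R_e$ have size at most $t$, and are disjoint from $S$ and from each other, and
\item every vertex of $R_e$ has at most one neighbor in $S\cup\bigcup_{f<e}R_f$.
\end{itemize}
Then $H$ is not $P_t$-free.
\end{lemma}

\begin{proof}
For each $e$ we define a set $I(e)\subseteq\{1,\dots,r\}\setminus e$, as follows. If a vertex of $R_e$ is adjacent to $q_l$ with $l\notin e$, we put $l$ in $I(e)$. If a vertex of $R_e$ has a neighbor in $R_f$ with $f<e$, we put one element of $f\setminus e$ in $I(e)$. Each vertex of $R_e$ contributes at most one element, and so $|I(e)|\leq t$.

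Choose a sequence $i_1,\dots,i_t$ of distinct indices uniformly at random, and let $e_a=\{i_a,i_{a+1}\}$ for $1\leq a<t$. Given $e_a$, each index outside $e_a$ appears in the sequence with probability $(t-2)/(r-2)$. So the probability that some $I(e_a)$ meets $\{i_1,\dots,i_t\}$ is at most
$$(t-1)\cdot t\cdot\frac{t-2}{t^3-2}<1.$$
Fix a sequence for which this does not happen. Then $R_{e_a}$ is anticomplete to $q_{i_b}$ whenever $i_b\notin e_a$. Also $R_{e_a}$ is anticomplete to $R_{e_b}$ whenever $e_b<e_a$, because both elements of $e_b$ appear in the sequence. Hence
$$q_{i_1}\dd R_{e_1}\dd q_{i_2}\dd\cdots\dd R_{e_{t-1}}\dd q_{i_t}$$
is an induced path with at least $t$ vertices.
\end{proof}

Let $k=2t^3$ and $c=2t^2+5$. Thus an application of Lemma~\ref{refine}(ii) with $|A|\leq t$ turns an $m$-target into an $(m+c)$-target. Define
$$N_0=\binom{t^3}{2}\qquad\text{and}\qquad N_j=t(N_{j-1}+1)\quad\text{for }1\leq j\leq k.$$

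\begin{theorem}\label{isolate}
Let $0\leq j\leq k$, and let $(X,C)$ be an $m$-target, where $\tau>m+cN_j+1$. Let $Q\subseteq X$ be such that $|Q|=k-j$ and $G[Q]$ has no cycle. Then there is an $(m+cN_j)$-target that refines $(X,C)$, and in whose base some vertex of $Q$ has no neighbor.
\end{theorem}

\begin{proof}
We use induction on $j$. Suppose that the conclusion fails. Then:

\sta{\label{st:active} For every $(m+cN_j)$-target that refines $(X,C)$, each vertex of $Q$ has a neighbor in the base.}

In both parts of the induction we construct a sequence of targets $(X_i,C_i)$, starting with $(X_0,C_0)=(X,C)$, in which each target refines the previous one. We write $D_i$ for the base of $(X_i,C_i)$.

\sta{\label{st:base} We have $j>0$.}

Suppose that $j=0$. Then $G[Q]$ is a forest with $2t^3$ vertices, and so it has a stable set $S=\{q_1,\dots,q_r\}$ with $r=t^3$. List the $2$-element subsets of $\{1,\dots,r\}$ as $e_1<\dots<e_{N_0}$.

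Let $1\leq i\leq N_0$, and suppose that the $(m+c(i-1))$-target $(X_{i-1},C_{i-1})$ has been constructed. Write $e_i=\{a,b\}$. By \eqref{st:active}, both $q_a$ and $q_b$ have neighbors in the connected set $D_{i-1}$. Take a shortest path from $q_a$ to $q_b$ with interior in $D_{i-1}$, and let $R_{e_i}$ be its interior. This path is induced, and so $|R_{e_i}|\leq t$. By Lemma~\ref{refine}(ii), there is an $(m+ci)$-target $(X_i,C_i)$ that refines $(X_{i-1},C_{i-1})$ and has $R_{e_i}\subseteq X_i$.

For each $i$, the set $X_{i-1}$ includes $S\cup R_{e_1}\cup\dots\cup R_{e_{i-1}}$. Since $R_{e_i}\subseteq D_{i-1}$, the set $R_{e_i}$ is disjoint from $X_{i-1}$, and each of its vertices has at most one neighbor in $X_{i-1}$. By Lemma~\ref{connectors}, $G$ is not $P_t$-free, a contradiction. This proves \eqref{st:base}.

\medskip

For $0\leq i\leq t-1$, let $m_i=m+ci(N_{j-1}+1)$. Note that $m_i\leq m+cN_j$.

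\sta{\label{st:grow} For every $i\in\{0,\dots,t-1\}$, there are an $m_i$-target $(X_i,C_i)$ refining $(X,C)$, and an induced path $L_i\subseteq D_0$ with at least $i+1$ vertices and with an end $u_i$, such that $G[D_i\cup\{u_i\}]$ is connected and $L_i\setminus\{u_i\}$ is disjoint from and anticomplete to $D_i$.}

For $i=0$, let $L_0$ consist of a single vertex $u_0\in D_0$. Suppose that the statement holds for some $i<t-1$. Since $u_i\in D_0$, this vertex is not in $Q$ and has at most one neighbor in $Q$. So $Q\cup\{u_i\}$ has $k-(j-1)$ vertices and induces a forest.

Apply Lemma~\ref{refine}(ii) to $(X_i,C_i)$ with $A=\{u_i\}$, obtaining an $(m_i+c)$-target. Then apply the theorem for $j-1$ to this target and the set $Q\cup\{u_i\}$. Both steps are allowed, because $m_i+c+cN_{j-1}=m_{i+1}$ and $\tau>m_{i+1}+1$. We obtain an $m_{i+1}$-target $(X_{i+1},C_{i+1})$ that refines $(X_i,C_i)$, such that $u_i\in X_{i+1}$ and some vertex of $Q\cup\{u_i\}$ has no neighbor in $D_{i+1}$. By \eqref{st:active}, that vertex is $u_i$.

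The set $D_{i+1}$ is a non-empty subset of $D_i$. Let $u_i\dd v_1\dd\cdots\dd v_h\dd v_{h+1}$ be a shortest path from $u_i$ to $D_{i+1}$ in $G[D_i\cup\{u_i\}]$. As $u_i$ is not in $D_{i+1}$ and has no neighbor there, we have $h\geq1$. Let $L_{i+1}$ be obtained by appending $v_1,\dots,v_h$ to $L_i$, and let $u_{i+1}=v_h$. The path $L_{i+1}$ is induced, since $L_i\setminus\{u_i\}$ is disjoint from and anticomplete to $D_i$. By the choice of a shortest path, $L_{i+1}$ is disjoint from $D_{i+1}$, and $u_{i+1}$ is its only vertex with a neighbor in $D_{i+1}$. This proves \eqref{st:grow}.

\medskip

Now $L_{t-1}$ is an induced path of $G$ with at least $t$ vertices, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

Theorem~\ref{main} is the case $w\equiv1$ of the following.

\begin{theorem}\label{mainweighted}
Let $t\geq3$, let $G$ be a $P_t$-free graph with positive vertex weights $w$, and let $\F$ be a heaviest family of $(G,w)$. Then $\tau(\F)\leq t^{3t^3}$.
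\end{theorem}

\begin{proof}
We have $N_0+2\leq t^6$, and $N_j+2\leq t(N_{j-1}+2)$ for $j\geq1$. Hence $N_k+2\leq t^{2t^3+6}$. Since $c\leq t^3$ and $t+6\leq2c$, it follows that
$$(t+5)+cN_k+1\leq c(N_k+2)\leq t^{2t^3+9}\leq t^{3t^3}.$$
Suppose that $\tau>t^{3t^3}$. By Lemma~\ref{refine}(i), there is a $(t+5)$-target. We may apply Theorem~\ref{isolate} to it with $j=k$ and $Q=\emptyset$. But the conclusion of that theorem provides a vertex of $Q$, a contradiction.
\end{proof}

\section{Doubly dominated balanced separators}\label{sec:log}

To prove Theorem~\ref{logbound}, we refine targets so that the base shrinks by a constant factor each time. We need the following well-known consequence of the path argument of \cite{gyarfas}; see \cite{blmptv}.

\begin{lemma}\label{gyarfas}
Every $P_t$-free graph $H$ has a set $Q$ of at most $t$ vertices such that every component of $H\setminus N[Q]$ has at most $|V(H)|/2$ vertices.
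\end{lemma}

The lemma is usually stated for connected graphs. The general case follows by applying it to a largest component. We require a separator in which each vertex is dominated twice, and we obtain one by overlaying several separators from Lemma~\ref{gyarfas}. Comparing many such separators with the length of an induced path is an idea of Gartland and Lokshtanov \cite{gl}.

\begin{lemma}\label{doublesep}
Every $P_t$-free graph $H$ has a set $A$ of at most $3t^2$ vertices such that every component of $H\setminus(A\cup Z_H(A))$ has at most $3|V(H)|/4$ vertices.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$. For $i=1,\dots,3t$ in turn, let $H_i=H\setminus(Q_1\cup\dots\cup Q_{i-1})$, and let $Q_i$ be given by Lemma~\ref{gyarfas} applied to $H_i$. The sets $Q_i$ are pairwise disjoint. Let $A$ be their union, and suppose that some component $K$ of $H\setminus(A\cup Z_H(A))$ has more than $3h/4$ vertices.

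For $u,v\in K$, let $\mu(u,v)$ be the number of indices $i$ such that $u$ and $v$ lie in a common component of $H_i\setminus N[Q_i]$. A shortest path from $u$ to $v$ in $K$ has fewer than $t$ vertices. It is disjoint from $A$, and each of its vertices has at most one neighbor in $A$. So it meets fewer than $t$ of the sets $N[Q_i]$, and therefore $\mu(u,v)>2t$.

On the other hand, fix $u$ and choose $v\in K$ uniformly at random. Each index is counted in $\mu(u,v)$ with probability at most $(h/2)/|K|<2/3$. So the expectation of $\mu(u,v)$ is less than $2t$, a contradiction.
\end{proof}

Theorem~\ref{logbound} is the case $w\equiv1$ of the next result.

\begin{theorem}\label{logweighted}
Let $t\geq3$, let $G$ be a $P_t$-free graph with $n\geq2$ vertices and positive vertex weights $w$, and let $\F$ be a heaviest family of $(G,w)$. Then $\tau(\F)\leq25t^3\log n$.
\end{theorem}

\begin{proof}
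Let $s=\lfloor\log n/\log(4/3)\rfloor+1$. Then $s\leq\frac72\log n$, and so $t+6+7t^3s\leq25t^3\log n$. Suppose that $\tau>25t^3\log n$. By Lemma~\ref{refine}(i), there is a $(t+5)$-target. We refine it $s$ times, as follows.

Given an $m$-target with base $D$, let $A\subseteq D$ be obtained by applying Lemma~\ref{doublesep} to $G[D]$. Since $2t|A|+5\leq7t^3$, Lemma~\ref{refine}(ii) gives a refining $(m+7t^3)$-target $(X',C')$ with $A\subseteq X'$. Its base $D'$ is a connected subset of $D\setminus A$, and each vertex of $D'$ has at most one neighbor in $A$. Hence $|D'|\leq3|D|/4$.

After $s$ steps we reach a target whose base has at most $(3/4)^sn<1$ vertices. This is impossible, since bases are non-empty.
\end{proof}

\section{A consequence and a question}\label{sec:conseq}

A linear forest with $h\geq2$ vertices is an induced subgraph of $P_{2h}$. So Theorem~\ref{main} implies the following.

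\begin{corollary}\label{linearforest}
For every linear forest $H$ there is a constant $c(H)$ such that $\lpt(G)\leq c(H)$ for every connected $H$-free graph $G$, and $\lct(G)\leq c(H)$ for every $2$-connected $H$-free graph $G$.
\end{corollary}

In particular, both parameters are bounded in terms of the size of a largest induced matching.

Our bound for $P_t$-free graphs is exponential in a power of $t$, whereas the known bounds for small $t$ are at most $t-2$. The loss comes from the recursion in Theorem~\ref{isolate}, and Theorem~\ref{logbound} shows that it can be avoided when $\log n$ is polynomial in $t$. We do not know the answer to the following.

\begin{question}
Is there a polynomial $p$ such that $\lpt(G)\leq p(t)$ for every $t$ and every connected $P_t$-free graph $G$?
\end{question}

\end{document}
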